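\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ls}{\lesssim}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Diffusive relaxation in degenerate environments]{A short proof of diffusive relaxation in degenerate random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random conductance model on $\Z^d$, $d\ge 3$, with bounded independent conductances whose law may depend on the direction and may charge zero. Giunti and Mourrat found the moment condition under which the environment seen by the particle relaxes diffusively in every $L^p$. We give a short proof of their theorem. The degeneracy is handled by averaging a stationary weight against the heat kernel, and no anchored Nash inequality, off-diagonal estimate or maximal inequality is needed.
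\end{abstract}

\maketitle

\section{Introduction}

This note is about the random operator
\[
\nabla^* a\nabla h(x) := \sum_{y\sim x} a((x,y))\,\bigl(h(x)-h(y)\bigr), \qquad x\in\Z^d,\quad d\ge 3.
\]
The conductances $a(e)\in[0,1]$ are independent, parallel edges have the same law, and $\P[a(e)=0]<1$ for each edge $e$. Write $\langle\,\cdot\,\rangle$ for the expectation, and $b_i$ for the edge joining $0$ to the basis vector $e_i$. Giunti and Mourrat \cite{GM} showed that the environment seen by the particle relaxes at the diffusive rate, in all moments, exactly when
\begin{equation}\label{e.mom}
\bigl\langle \bigl(\max_{1\le i\le d} a(b_i)\bigr)^{-q}\bigr\rangle<\infty \qquad\text{for every } q\ge 1 .
\end{equation}
This allows, for instance, arbitrary Bernoulli conductances in all directions but one. Our purpose is to give a simpler proof of their estimates, which are stated in Theorem~\ref{t.main}.

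For uniformly elliptic conductances the optimal estimates are due to Gloria, Neukamm and Otto \cite{GNO}, and conductances bounded from below are treated in \cite{M,dBM}. The proof in \cite{GM} starts from the anchored Nash inequality of Mourrat and Otto \cite{MO}, recently extended in \cite{ACSY}. It goes on to establish spatially weighted bounds on the heat kernel and its gradient, a maximal inequality, moment bounds for sums along random paths, a nonlinear energy inequality, and a lemma on integro-differential inequalities. For positive, possibly unbounded conductances, Andres and Neukamm \cite{AN} obtain an analogue of part~(b) of the theorem from off-diagonal heat kernel bounds, and Gloria and Qi \cite{GQ} bound the corrector by means of large-scale Meyers estimates.

We keep the outline of \cite{GNO,GM}, which is to apply the Efron--Stein inequality, then Duhamel's formula, and to absorb the resulting error. The steps listed above are replaced by two observations.

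First, there is no need to know where the mass of the heat kernel lies. The environment seen by the particle is stationary, so the average of a stationary field against the heat kernel has moments bounded uniformly in time. The error terms due to the degeneracy can be arranged to be such averages. This gives both the sharp on-diagonal bound and the gradient bound in a few lines.

Second, interpolation between $L^2$ and $L^\infty$ shows that the gradient of the solution gains a power of $t$ at each fixed time. This gain pays for a small loss of integrability, and the estimate closes through an inequality of the form $\Lambda\le C+C\Lambda^\theta$ with $\theta<1$.

Some further ideas are borrowed. The weight in Lemma~\ref{l.W} is a variant of the chemical-distance weight of Lamacz, Neukamm and Otto \cite{LNO}, and its tail is bounded by the ladder construction of \cite{GM}. The proof of Lemma~\ref{l.hk} follows Nash \cite{N}, with the usual truncation at a level set (see \cite{Gr}). Nash inequalities involving a weighted $L^1$ norm are studied in \cite{BBGM}, where that norm is controlled by a Lyapunov condition. Here stationarity plays that role.

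\subsection{Notation and main result}

Let $\B$ be the set of nearest-neighbor edges. Each $e\in\B$ can be written uniquely as $x+b_i$, and we set $\underline e=x$, $\overline e=x+e_i$ and $\nabla h(e)=h(\overline e)-h(\underline e)$. The adjoint of $\nabla$ is $\nabla^*$. Translations act on $\Omega=[0,1]^\B$ by $\tau_xa(e)=a(x+e)$. For $\xi:\Omega\to\R$ and $f:\Omega\to\R^d$, we put
\[
D_i\xi(a)=\xi(\tau_{e_i}a)-\xi(a),\qquad D^*f(a)=\sum_{i=1}^d \bigl(f_i(\tau_{-e_i}a)-f_i(a)\bigr),
\]
and $(aD\xi)_i=a(b_i)D_i\xi$. The semigroup of the environment seen by the particle is $P_t=e^{-tD^*aD}$. Thus $u_t=P_tg$ solves
\[
\partial_tu_t+D^*aDu_t=0,\qquad u_0=g .
\]
A function on $\Omega$ is \emph{local with support of size $N$} if it depends only on the conductances in a set of $N\ge1$ edges. We write $\|\cdot\|_q$ for the $L^q$ norm with respect to $\langle\,\cdot\,\rangle$. The law of the conductances is fixed throughout, and constants may depend on it.

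\begin{thm}[\cite{GM}]\label{t.main}
Assume \eqref{e.mom}, and let $p\in[1,\infty)$ and $\eps>0$.
\begin{itemize}
\item[(a)] There is $C=C(d,p)<\infty$ such that, for every bounded, centered, local $g$ with support of size $N$ and every $t\ge0$,
\[
\langle |u_t|^{2p}\rangle^{1/p}\le CN^2\|g\|_\infty^2\,(1+t)^{-\frac d2}.
\]
\item[(b)] There is $C=C(d,p,\eps)<\infty$ such that, if $g=D^*f$ for a bounded local $f$ with support of size $N$, then for every $t\ge0$,
\[
\langle |u_t|^{2p}\rangle^{1/p}\le CN^2\|f\|_\infty^2\,(1+t)^{-\left(\frac d2+1-\eps\right)}.
\]
\end{itemize}
\end{thm}

\subsection{Consequences of the main result}

As in \cite{GNO,GM}, the corrector is obtained by integrating in time.

\begin{cor}
Assume \eqref{e.mom}. For each $v\in\R^d$, the equation $D^*a(D\phi+v)=0$ has a solution with finite moments of all orders.
\end{cor}

\begin{proof}
Take $\phi=-\int_0^\infty P_tD^*(av)\,dt$. Since $\frac d4+\frac12>1$, part~(b) shows that the integral converges in $L^q$ for every $q<\infty$.
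\end{proof}

\subsection{On the necessity of the moment condition}

For completeness we recall the argument of \cite{GM}. Let $g\ne0$ be bounded, centered, local and independent of the $2d$ conductances at the origin. Let $A_t$ be the event that these conductances are all at most $t^{-2}$. On $A_t$ we have $|u_t-g|\le 4d\|g\|_\infty/t$, and so
\[
\|u_t\|_q\ge \P[A_t]^{1/q}\bigl(\|g\|_q-4d\|g\|_\infty/t\bigr).
\]
If (a) holds for all $p$, then $\P[A_t]=\P[\max_ia(b_i)\le t^{-2}]^2$ decays faster than any power of $t$. This is \eqref{e.mom}.

\subsection{Organisation of the paper}

Section~\ref{s.hk} contains two heat kernel estimates, and Section~\ref{s.main} deduces the theorem from them. Apart from the spectral theorem and the Riesz--Thorin theorem, we quote only the Sobolev inequality \eqref{e.sob} and the Efron--Stein inequality \eqref{e.ES}. From now on \eqref{e.mom} is in force, and $\ls$ means $\le$ up to a constant depending only on $d$, the law of the conductances, and the exponents involved.

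\section{Heat kernel bounds}\label{s.hk}

Let $p_t(x,y)$ be the kernel of $e^{-t\nabla^*a\nabla}$. It is symmetric and stochastic. We abbreviate $p_t(x)=p_t(0,x)$, so that $P_t\xi(a)=\sum_xp_t(x)\xi(\tau_xa)$. For a function $h$ on $\Z^d$ or $\B$, possibly random, we write
\[
|h|_r=\Bigl(\sum|h|^r\Bigr)^{1/r},\qquad \|h\|_{q,2}=\bigl\langle |h|_2^q\bigr\rangle^{1/q}.
\]

Let $\tilde a$ be an independent copy of $a$. A field $\zeta=\zeta(a,\tilde a,e)$ on the edges is \emph{stationary} if $\zeta(a,\tilde a,x+e)=\zeta(\tau_xa,\tau_x\tilde a,e)$ for all $x$ and $e$. We then set $\|\zeta\|_q=\max_i\|\zeta(b_i)\|_q$. Finally, let
\[
\gamma:=\frac d4+\frac12 .
\]
We prove the following two estimates in this section.

\begin{lem}\label{l.hk}
For $2\le q<\infty$ and $t\ge0$, we have $\|p_t\|_{q,2}\ls(1+t)^{-d/4}$.
\end{lem}

\begin{lem}\label{l.grad}
For $2\le q<r<\infty$, $t\ge0$ and every stationary field $\zeta$,
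\[
\|\zeta\,\nabla p_t\|_{q,2}\ls(1+t)^{-\gamma(1-2/q)}\,\|\zeta\|_r .
\]
\end{lem}

We first trade the conductances for a positive weight. This is the only place where \eqref{e.mom} is used. Write $\cE(h)=\sum_e a(e)|\nabla h(e)|^2$.

\begin{lem}\label{l.W}
There is a stationary field $W=W(a,e)\ge1$, with $\|W\|_q<\infty$ for all $q<\infty$, such that
\begin{align}
\sum_{e\in\B}W(e)^{-1}|\nabla h(e)|^2&\ls\cE(h) &&\text{a.s., for all } h:\Z^d\to\R,\label{e.W1}\\
\bigl\langle W(b_i)^{-1}|D_i\xi|^2\bigr\rangle&\ls\langle D\xi\cdot aD\xi\rangle &&\text{for all }\xi\in L^2(\Omega),\ 1\le i\le d.\label{e.W2}
\end{align}
\end{lem}

\begin{proof}
Let $\rho(e)$ be the least integer $n\ge1$ such that the endpoints of $e$ are joined by a path of at most $n$ edges, each of conductance at least $1/n$. Set $W=(1+\rho)^{d+3}$.

To bound the tail of $\rho$, let $F_j(n)=\P[a(b_j)<1/n]$, and choose $i=i(n)$ for which $F_i(n)$ is smallest. By independence,
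\[
F_i(n)^d\le\P\bigl[\max_j a(b_j)<1/n\bigr],
\]
so $F_{i(n)}(n)$ decays faster than any power of $n$, by \eqref{e.mom}. For $j\ne i$, consider the ladder with rungs $ke_i+b_j$, $0\le k<n$. Its two rails consist of fewer than $2n$ edges in total, all in direction $i$. If every rail edge and at least one rung have conductance at least $1/n$, then $\rho(b_j)\le2n$. Hence
\[
\P[\rho(b_j)>2n]\le 2nF_i(n)+F_j(n)^n .
\]
This also holds for $j=i$, by using the edge $b_j$ itself. Since $F_j(n)\to\P[a(b_j)=0]<1$, all moments of $\rho$ and $W$ are finite.

Now let $\pi$ be a self-avoiding path as in the definition of $\rho(e)$. By the Cauchy--Schwarz inequality, $|\nabla h(e)|^2\le\rho(e)^2\sum_{b\in\pi}a(b)|\nabla h(b)|^2$. Every $b\in\pi$ satisfies $|\underline b-\underline e|\le\rho(e)$, and therefore
\[
W(e)^{-1}|\nabla h(e)|^2\le\sum_{b\in\B}\frac{a(b)|\nabla h(b)|^2}{(1+|\underline b-\underline e|)^{d+1}} .
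\]
Summing over $e$ gives \eqref{e.W1}. Taking $h(x)=\xi(\tau_xa)$, $e=b_i$ and the expectation gives \eqref{e.W2}.
\end{proof}

The next lemma takes the place of all off-diagonal estimates. Define
\[
m_t(e)=p_t(\underline e)+p_t(\overline e),\qquad\text{so that}\qquad \sum_{e}m_t(e)=2d,\qquad|\nabla p_t(e)|^2\le m_t(e).
\]

\begin{lem}\label{l.stat}
For every stationary field $\zeta\ge0$, $1\le q<\infty$ and $t\ge0$,
\[
\Bigl\langle\sum_em_t(e)\zeta(e)^q\Bigr\rangle\le2d\,\|\zeta\|_q^q
\qquad\text{and}\qquad
\Bigl\|\sum_em_t(e)\zeta(e)\Bigr\|_q\le2d\,\|\zeta\|_q .
\]
\end{lem}

\begin{proof}
By translation invariance,
\[
\bigl\langle m_t(x+b_i)\,\zeta(x+b_i)^q\bigr\rangle=\bigl\langle\bigl(p_t(-x,0)+p_t(-x,e_i)\bigr)\,\zeta(b_i)^q\bigr\rangle .
\]
The sum over $x$ equals $2\langle\zeta(b_i)^q\rangle$, because $p_t$ is symmetric and stochastic. This proves the first bound, and the second follows by Jensen's inequality.
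\end{proof}

We recall two standard facts. The Sobolev inequality states that, for finitely supported $h:\Z^d\to\R$,
\begin{equation}\label{e.sob}
|h|_2\ls|\nabla h|_{2d/(d+2)} .
\end{equation}
(Apply the isoperimetric inequality $|\varphi|_{d/(d-1)}\ls|\nabla\varphi|_1$ to $\varphi=|h|^{2-2/d}$ and use H\"older's inequality.) Also, if $A$ is a self-adjoint operator with $0\le A\le4d$, such as $\nabla^*a\nabla$ on $\ell^2(\Z^d)$ or $D^*aD$ on $L^2(\Omega)$, then the spectral theorem gives
\begin{equation}\label{e.spec}
(e^{-tA}h,\,Ae^{-tA}h)\ls(1+t)^{-1}(h,h).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l.hk}]
Set
\[
E_t=|p_t|_2^2,\qquad Z_t=\sum_em_t(e)W(e)^{d/2}.
\]
For $\lambda>0$, the function $h=(p_t-\lambda)_+$ has finite support and satisfies
\[
p_t^2\le h^2+2\lambda p_t,\qquad |\nabla h|\le|\nabla p_t|\,\1_{\{m_t>\lambda\}} .
\]
We apply \eqref{e.sob}, H\"older's inequality with $\frac{d+2}{2d}=\frac1d+\frac12$, and \eqref{e.W1}:
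\[
|h|_2^2\ls\Bigl(\sum_eW^{d/2}\,\1_{\{m_t>\lambda\}}\Bigr)^{2/d}\sum_eW^{-1}|\nabla p_t|^2\ls(Z_t/\lambda)^{2/d}\,\cE(p_t).
\]
Since $E_t\le|h|_2^2+2\lambda$, the choice $\lambda=E_t/4$ gives the Nash inequality
\[
E_t^{1+2/d}\ls Z_t^{2/d}\,\cE(p_t).
\]
As $\frac{d}{dt}E_t=-2\cE(p_t)$, this says that $\frac d{dt}E_t^{-2/d}\gtrsim Z_t^{-2/d}$. We integrate in time and use the convexity of $z\mapsto z^{-2/d}$ to obtain
\[
E_t\ls\Bigl(\int_0^tZ_s^{-2/d}\,ds\Bigr)^{-d/2}\le t^{-d/2}\cdot\frac1t\int_0^tZ_s\,ds .
\]
By Lemma~\ref{l.stat}, $\|Z_s\|_{q/2}\le2d\,\|W^{d/2}\|_{q/2}\ls1$ uniformly in $s$. Thus $\|E_t\|_{q/2}\ls t^{-d/2}$. Since also $E_t\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.grad}]
Let $\mu=W^{-1}|\nabla p_t|^2$ and $M=\sum_e\mu(e)$. By \eqref{e.W1} and \eqref{e.spec},
\[
M\ls\cE(p_t)\ls(1+t)^{-1}|p_{t/2}|_2^2 .
\]
Lemma~\ref{l.hk} then shows that $\|M^{1/2}\|_{\kappa'}\ls(1+t)^{-\gamma}$ for every $\kappa'<\infty$.

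Fix $\kappa\in(q,r)$. H\"older's inequality for the measure $\mu$ and the bound $\mu\le m_t$ give
\[
|\zeta\,\nabla p_t|_2=\Bigl(\sum_e\mu\,W\zeta^2\Bigr)^{1/2}\le (M^{1/2})^{1-2/\kappa}\Bigl(\sum_em_t\,|W^{1/2}\zeta|^\kappa\Bigr)^{1/\kappa}.
\]
We take the $L^q$ norm, using H\"older's inequality with $\frac1q=\frac1{\kappa'}+\frac1\kappa$, Jensen's inequality for the first factor, and Lemma~\ref{l.stat} for the second:
\[
\|\zeta\,\nabla p_t\|_{q,2}\ls\|M^{1/2}\|_{\kappa'}^{1-2/\kappa}\,\|W^{1/2}\zeta\|_\kappa\ls(1+t)^{-\gamma(1-2/\kappa)}\,\|\zeta\|_r .
\]
The last step uses $\kappa<r$ and the moments of $W$. As $\kappa>q$, the lemma is proved.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

Two more tools are needed. The first is a smoothing estimate for $P_t$.

\begin{lem}\label{l.smooth}
For $2\le r<\nu<\infty$, $t\ge0$ and $\xi\in L^\nu(\Omega)$,
\[
\|DP_t\xi\|_r\ls(1+t)^{-1/\nu}\,\|\xi\|_\nu .
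\]
\end{lem}

\begin{proof}
Consider the linear map $\xi\mapsto W(b_i)^{-1/2}D_iP_t\xi$. Its norm on $L^\infty(\Omega)$ is at most $2$. Its norm on $L^2(\Omega)$ is $\ls(1+t)^{-1/2}$, by \eqref{e.W2} and \eqref{e.spec}. By the Riesz--Thorin theorem, its norm on $L^\nu(\Omega)$ is $\ls(1+t)^{-1/\nu}$. Since $r<\nu$, H\"older's inequality removes the weight.
\end{proof}

The second is the $L^q$ Efron--Stein inequality. Let $a^e$ be the environment $a$ with $a(e)$ replaced by $\tilde a(e)$, and let $\partial_e\xi=\xi(a^e)-\xi(a)$. For bounded $\xi$ and $2\le q<\infty$,
\begin{equation}\label{e.ES}
\|\xi-\langle\xi\rangle\|_q\le C(q)\,\Bigl\|\Bigl(\sum_e(\partial_e\xi)^2\Bigr)^{1/2}\Bigr\|_q .
\end{equation}
For functions of finitely many independent variables, this is contained in \cite[Theorem~2]{BBLM}. The general case follows by conditioning on finitely many conductances, Jensen's inequality and martingale convergence.

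\begin{proof}[Proof of Theorem~\ref{t.main}]
We treat (a) and (b) together. Since $d\ge3$, we have $\gamma>\max(1,d/4)$. We can therefore fix $q\ge2p$ so large that
\[
\beta:=\gamma(1-2/q)>\max(1,d/4),
\]
and, in case (b), also $2\beta\ge\frac d2+1-\eps$. In case (a), set $\sigma=d/4$ and normalize $N\|g\|_\infty=1$. In case (b), set $\sigma=\beta$ and normalize $N\|f\|_\infty=1$. In both cases $\sigma\le\beta$, $\langle u_t\rangle=0$ and $\|u_t\|_\infty\le\|g\|_\infty\le2d$. It suffices to show that
\begin{equation}\label{e.goal}
\|u_t\|_q\ls(1+t)^{-\sigma}.
\end{equation}

\smallskip
\noindent\emph{Step 1.} We prove that for every $r\in(q,\infty)$,
\begin{equation}\label{e.duh}
\|u_t\|_q\ls(1+t)^{-\sigma}+\int_0^t(1+t-s)^{-\beta}\,\|Du_s\|_r\,ds .
\end{equation}
The field $\bar u_t(a,x)=u_t(\tau_xa)$ solves $(\partial_t+\nabla^*a\nabla)\bar u_t=0$ on $\Z^d$, with initial value $\bar g(a,x)=g(\tau_xa)$. Subtracting the equations in the environments $a^e$ and $a$ gives
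\[
(\partial_t+\nabla^*a\nabla)\,\partial_e\bar u_t=-\nabla^*\bigl[(a^e-a)\nabla\bar u_t(a^e,\cdot)\bigr].
\]
The bracket vanishes outside the edge $e$. Duhamel's formula at $x=0$ thus yields
\begin{equation}\label{e.der}
|\partial_eu_t|\le|I_t(e)|+\int_0^t|\zeta_s(e)\,\nabla p_{t-s}(e)|\,ds,
\end{equation}
where
\[
I_t(e)=\sum_xp_t(x)\,\partial_e\bar g(x),\qquad\zeta_s(e)=\nabla\bar u_s(a^e,e).
\]
The field $\zeta_s$ is stationary, and $\zeta_s(b_i)=D_iu_s(a^{b_i})$ has the law of $D_iu_s$. By Lemma~\ref{l.grad},
\begin{equation}\label{e.second}
\|\zeta_s\nabla p_{t-s}\|_{q,2}\ls(1+t-s)^{-\beta}\,\|Du_s\|_r .
\end{equation}

We turn to $I_t$. Let $S$ be the set of $N$ edges on which $g$ depends in case (a), or on which $f$ depends in case (b). Resampling $e$ can change $g(\tau_xa)$, respectively $f(\tau_xa)$, only if $e\in x+S$, and it does so by at most $2/N$. In case (b), a summation by parts shows that
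\[
I_t(e)=\sum_x\sum_{i=1}^d\nabla p_t(x+b_i)\,\bigl(f_i(\tau_xa^e)-f_i(\tau_xa)\bigr).
\]
So in both cases
\[
|I_t(e)|\le\frac2N\sum_{b\in S}\sum_xk_t(x)\,\1_{\{e=x+b\}},
\]
with $k_t=p_t$ in case (a) and $k_t(x)=\bigl(\sum_i|\nabla p_t(x+b_i)|^2\bigr)^{1/2}$ in case (b). For each $b$, the inner sum has norm $|k_t|_2$ in $\ell^2(\B)$, whence $|I_t|_2\le2|k_t|_2$. By Lemma~\ref{l.hk} in case (a), and by Lemma~\ref{l.grad} with $\zeta=1$ in case (b),
\begin{equation}\label{e.first}
\|I_t\|_{q,2}\ls(1+t)^{-\sigma}.
\end{equation}
Now insert \eqref{e.der} in \eqref{e.ES}. Minkowski's inequality, \eqref{e.second} and \eqref{e.first} give \eqref{e.duh}.

\smallskip
\noindent\emph{Step 2.} Let $\nu=q+1/\sigma$ and fix $r\in(q,\nu)$. For $T<\infty$, the quantity
\[
\Lambda=\sup_{0\le t\le T}(1+t)^\sigma\|u_t\|_q
\]
is finite. We apply Lemma~\ref{l.smooth} to $u_s=P_{s/2}u_{s/2}$. Since $u$ is bounded and $1+\sigma q=\sigma\nu$, we find for $s\le T$ that
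\[
\|Du_s\|_r\ls(1+s)^{-1/\nu}\|u_{s/2}\|_\nu\ls(1+s)^{-1/\nu}\|u_{s/2}\|_q^{q/\nu}\ls\Lambda^{q/\nu}(1+s)^{-\sigma}.
\]
Moreover,
\[
\int_0^t(1+t-s)^{-\beta}(1+s)^{-\sigma}\,ds\ls(1+t)^{-\sigma}.
\]
Indeed, as $\sigma\le\beta$, the integrand is $\ls(1+t)^{-\sigma}(1+s)^{-\beta}$ for $s\le t/2$. It is $\ls(1+t)^{-\sigma}(1+t-s)^{-\beta}$ for $s\ge t/2$, and $\beta>1$. Hence \eqref{e.duh} implies
\[
\Lambda\ls1+\Lambda^{q/\nu}.
\]
Because $q<\nu$, we conclude that $\Lambda\ls1$ uniformly in $T$, which is \eqref{e.goal}.
\end{proof}

\end{document}
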